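\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,bm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\bj}{\bm{j}}
\newcommand{\bl}{\bm{l}}
\newcommand{\hk}{\hat{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}

\begin{document}

\title[Curvature of hypercontractions]{Curvature of hypercontractions and of quotient modules without the Pick property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Arveson's curvature invariant exists, and when it is an integer, for $m$-hypercontractive $n$-tuples of finite rank. For $m<n$ it is always an integer. For $m=n$ it always exists, and it is an integer for pure tuples. For $m>n$ it may fail to exist, and pure tuples of rank one realize every value in $[0,1]$. The Nevanlinna-Pick property is not used. For unitarily invariant spaces on the ball with regular weights, and for the continuous Wallach scale of every irreducible bounded symmetric domain, all quotient modules of finite rank have integer curvature if and only if the space is contained in the Hardy space. We also obtain boundary values of characteristic functions of hypercontractions.
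\end{abstract}

\maketitle

\section{Introduction}

In the model theory of Sz.-Nagy and Foias \cite{NF}, purity of a contraction is visible on the unit circle: the characteristic function of a pure contraction has isometric boundary values. Hence, when the defect is finite, a certain boundary integral formed from the resolvent is a whole number, namely the difference of the defect indices.

Arveson \cite{WA} extended this integral to commuting row contractions of finite rank and called it the \textit{curvature invariant}. He identified it with an Euler characteristic in the graded case, and asked whether it is an integer for every pure tuple. Greene, Richter and Sundberg \cite{GRS} proved that it is, by showing that inner multipliers of a large class of complete Nevanlinna-Pick spaces have partially isometric boundary values of constant rank. This integer was later related to Hilbert polynomials by Fang \cite{XF}, and to the Fredholm index by Gleason, Richter and Sundberg \cite{GlRS}. For recent work see Bhattacharyya and Jindal \cite{BJ}, who treat complete Nevanlinna-Pick kernels, and Wang, Zhang and Zhu \cite{WZZ}.

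Row contractions are the first member of the scale of $m$-hypercontractions of Agler \cite{JA} and M\"uller and Vasilescu \cite{MV}. Our subject is Arveson's question for the rest of this scale. The model kernels $(1-\langle z,u\rangle)^{-m}$, $m\ge2$, do not have the Pick property. Characteristic functions are still available \cite{BDS}, but they are unbounded in general, and the argument of \cite{GRS} does not apply.

Two parts of the scale have been studied before. For invariant subspaces of the scalar Hardy space ($m=n$), the relevant boundary values come from Poisson integrals (see Guo \cite{KG}). For Bergman spaces on the disc, Aleman, Richter and Sundberg \cite{ARS1} showed that the corresponding \textit{majorization function} can behave badly at the boundary; see also \cite{ARS2, AB} for general spaces on the disc. As far as we know, the range $1<m<n$ has been open, the set of possible curvatures for $m>n$ has not been found, and no criterion for integrality has been given outside the Pick class. We settle these three questions, the last one for the weights described below. The main tool is an exact formula for the average, over a sphere, of the norm of a function multiplied by a normalized kernel function.

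To state the results, let $T=(T_1,\ldots,T_n)$ be a commuting tuple on a separable Hilbert space $\clh$, and put $\sigma_T(X)=\sum_iT_iXT_i^*$. Then $T$ is an \textit{$m$-hypercontraction} if $(\mathrm{id}-\sigma_T)^p(I)\ge0$ for $p=1,m$, and it is \textit{pure} if $\sigma_T^p(I)\to0$ strongly. Set
\[
D=\big[(\mathrm{id}-\sigma_T)^m(I)\big]^{1/2}.
\]
The \textit{rank} of $T$ is the rank of $D$, and it is always assumed finite. For $z$ in the open unit ball $\B$, write $ZT^*=\sum_iz_iT_i^*$, and define
\[
F_T(z)=(1-|z|^2)^m\,D(I-ZT^*)^{-m}(I-TZ^*)^{-m}D
\]
on the range of $D$. With $\sigma$ the normalized measure on the sphere, the \textit{curvature} of $T$ is
\[
K(T)=\lim_{r\uparrow1}\int\tr F_T(r\zeta)\,d\sigma(\zeta),
\]
provided the limit exists. For $m=1$ this is Arveson's invariant.

In Theorem \ref{thm-main} we prove the following trichotomy. If $m<n$, then $K(T)$ exists and is an integer, whether or not $T$ is pure, and
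\begin{equation}\label{eq-samuel}
K(T)=\lim_{t\to\infty}\frac{n!}{t^n}\dim\bigcap_{|\bm{k}|=t}\ker T^{*\bm{k}}.
\end{equation}
If $m=n$, then $K(T)$ exists, and it is the integer \eqref{eq-samuel} when $T$ is pure. If $m>n$, then there are pure tuples of rank one with no curvature, and others with any prescribed curvature in $[0,1]$. We claim nothing new for $m=1$.

Section \ref{sec-prel} introduces curvature for quotients of weighted spaces $H(w)$ on an irreducible bounded symmetric domain. Section \ref{sec-int} contains the averaging formula and the integrality theorem. In Section \ref{sec-lac} we prove the converse. The outcome, Theorem \ref{thm-criterion}, is that for regular weights on the ball, and for the standard weights on any such domain, curvature always exists precisely when
\[
H(w)\subseteq H^2,
\]
and it is then always an integer. In Section \ref{sec-random} we show that, in a weighted Bergman space, the kernel functions at the points of a Poisson process of normalized intensity $t<1$ span a quotient module of curvature $t$. Section \ref{sec-hyper} applies all this to hypercontractions and their characteristic functions.

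\section{Preliminaries and curvature functions}\label{sec-prel}

Let $\Omega\subset\C^n$ be an irreducible bounded symmetric domain in its circled realization. Let $q$ be its rank and $a,b$ its multiplicities, so that $n/q=1+b+(q-1)a/2$. The identity component $G$ of its linear automorphism group acts transitively on the Shilov boundary $S$. We write $\sigma$ for the invariant probability measure on $S$, and $\|\cdot\|_2$ for the norm of $L^2(\sigma)$.

The polynomials split into irreducible, pairwise inequivalent $G$-modules $\clp_{\bj}$, indexed by the \textit{signatures} $\bj=(j_1\ge\cdots\ge j_q\ge0)$. The elements of $\clp_{\bj}$ are homogeneous of degree $|\bj|=\sum_i j_i$. Put $d_{\bj}=\dim\clp_{\bj}$, and fix an $L^2(\sigma)$-orthonormal basis $\{u_{\bj,i}\}_i$ of $\clp_{\bj}$. By transitivity,
\begin{equation}\label{eq-dj}
\sum_i|u_{\bj,i}(\zeta)|^2=d_{\bj}\qquad(\zeta\in S).
\end{equation}
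We use the following known facts (see \cite{FK, OL, HU1}, and \cite{HU2} for the equality in (F1)).
\begin{enumerate}
\item[(F1)] The products of $\clp_{\bj}$ with the homogeneous polynomials of degree $t$ span the sum of all $\clp_{\bl}$ with $\bl\ge\bj$ coordinatewise and $|\bl|=|\bj|+t$.
\item[(F2)] For $0\le x<q$, the polynomials vanishing at all points of Jordan rank at most $x$ form the sum of the $\clp_{\bj}$ with $j_{x+1}>0$. The Jordan rank is subadditive.
\item[(F3)] $d_{\bj}\asymp\prod_i(1+j_i)^b\prod_{i<i'}(1+j_i-j_{i'})^a$.
\end{enumerate}
A reader interested only in hypercontractions may take $\Omega=\B$. Then $q=1$, a signature is a degree, and these facts are elementary.

Given positive numbers $w_{\bj}$ with $w_{\bm 0}=1$, define
\[
H(w)=\Big\{f=\sum_{\bj}f_{\bj}:\ f_{\bj}\in\clp_{\bj},\ \|f\|^2=\sum_{\bj}w_{\bj}\|f_{\bj}\|_2^2<\infty\Big\}.
\]
The weight $w\equiv1$ gives the Hardy space $H^2$, and $H(w)\subseteq H^2$ exactly when $\inf w_{\bj}>0$. Put
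\[
\kappa(t)=\sum_{\bl}\frac{d_{\bl}}{w_{\bl}}t^{|\bl|},\qquad
\pi_r(\bl)=\frac{d_{\bl}\,r^{2|\bl|}}{w_{\bl}\,\kappa(r^2)}\qquad(0<r<1).
\]
We call $w$ \textit{regular} if, for some constant $C$,
\begin{enumerate}
\item[(W1)] $|\log w_{\bj+\bm e_i}-\log w_{\bj}|\le C/(1+j_i)$ whenever $\bj$ and $\bj+\bm e_i$ are signatures;
\item[(W2)] $\pi_r\{\bl:l_q\le L\}\to0$ as $r\uparrow1$, for every $L$;
\item[(W3)] $\kappa(r)\le C\kappa(r^2)$ for $0<r<1$.
\end{enumerate}
By (W1), $w$ and $1/w$ grow at most polynomially. So $\pi_r$ is a probability distribution, and $H(w)$ is a space of analytic functions on $\Omega$ with kernel functions
\begin{equation}\label{eq-kernel}
k_z=\sum_{\bl}\frac1{w_{\bl}}\sum_i\overline{u_{\bl,i}(z)}\,u_{\bl,i}.
\end{equation}
We write $\hk_z=k_z/\|k_z\|$. Note that $\|k_{r\zeta}\|^2=\kappa(r^2)$ for $\zeta\in S$.

There are two main families of examples. On the ball the kernel is $\sum_ja_j\langle z,u\rangle^j$ with $a_j=d_j/w_j$, and regularity means that
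\[
\frac{a_{j+1}}{a_j}=1+O\Big(\frac1j\Big)\quad\text{and}\quad\sum_ja_j=\infty.
\]
Here (W3) follows from $a_{2j}+a_{2j+1}\le Ca_j$.

On any $\Omega$, let $\theta=\nu-(q-1)a/2>0$, and put $(\nu)_{\bj}=\prod_i(\nu-(i-1)a/2)_{j_i}$. The \textit{standard weight} of parameter $\nu$ is
\begin{equation}\label{eq-standard}
w_{\bj}=\frac{(n/q)_{\bj}}{(\nu)_{\bj}}\asymp\prod_i(1+j_i)^{n/q-\nu}.
\end{equation}
We denote the corresponding space by $H_\nu$. These spaces form the continuous Wallach scale, and $\kappa(t)=(1-t)^{-q\nu}$ (see \cite{FK}). Conditions (W1) and (W3) are clear. By (F3),
\[
d_{\bl}/w_{\bl}\le C(1+l_1)^{aq(q-1)/2}\prod_i(1+l_i)^{\theta-1}.
\]
Hence the terms of $\kappa(r^2)$ with $l_q\le L$ add up to $O((1-r)^{\theta-q\nu})$, which gives (W2). On the ball, $H_\nu$ has kernel $(1-\langle z,u\rangle)^{-\nu}$, $\nu>0$.

From now on $w$ is regular, and $C$ denotes constants that depend only on $\Omega$ and $w$. Let $\bj*\bl$ be the set of signatures $\bl'$ such that some product from $\clp_{\bj}\clp_{\bl}$ has a non-zero component in $\clp_{\bl'}$. By (F1), such an $\bl'$ is reached from $\bl$ in $|\bj|$ unit steps through signatures. Summing (W1) over these steps gives
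\begin{equation}\label{eq-ratio}
\Big|\log\frac{w_{\bl'}}{w_{\bl}}\Big|\le C\log\Big(1+\frac{|\bj|}{1+l_q}\Big)\qquad(\bl'\in\bj*\bl).
\end{equation}
For $p\in\clp_{\bj}$, the block matrix of multiplication by $p$ has at most $(1+|\bj|)^q$ non-zero blocks in each row and column. Therefore its norm on $H(w)$ is at most $(1+|\bj|)^C\sup_S|p|$. In particular, the coordinate multipliers $M_z=(M_{z_1},\ldots,M_{z_n})$ are bounded, and the series \eqref{eq-kernel} converges in multiplier norm and uniformly on $S$.

Let $\cle$ be a Hilbert space of dimension $N<\infty$. Let $U$ be a commuting normal tuple on a Hilbert space $\clk$, with joint spectrum in $S$. We consider closed subspaces
\begin{equation}\label{eq-M}
\clm\subseteq(H(w)\otimes\cle)\oplus\clk
\end{equation}
that are invariant under $M_z\oplus U$. When $\clk=0$, we call $\clm$ a \textit{submodule}. Define an operator $0\le F_{\clm}(z)\le I$ on $\cle$ by
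\[
\langle F_{\clm}(z)\eta,\eta\rangle=\dist(\hk_z\eta\oplus0,\clm)^2\qquad(z\in\Omega,\ \eta\in\cle).
\]
Put
\[
K_r(\clm)=\int_S\tr F_{\clm}(r\zeta)\,d\sigma(\zeta),\qquad K(\clm)=\lim_{r\uparrow1}K_r(\clm).
\]
When it exists, $K(\clm)$ is the \textit{curvature of the quotient} by $\clm$.

Let $\clm(z)=\{f(z):f\oplus g\in\clm\}$, and let $s=s(\clm)=\max_z\dim\clm(z)$ be the \textit{fiber dimension}. If $\eta\perp\clm(z)$, then $k_z\eta\oplus0\perp\clm$, and so $F_{\clm}(z)\eta=\eta$. Thus $\tr F_{\clm}(z)\ge N-s$. When $s=0$ we have $F_{\clm}\equiv I$, and we leave this trivial case aside.

Choose $f_i\oplus g_i\in\clm$, $1\le i\le s$, such that the vectors $f_i(z)$ are independent at some point. Let $\delta(z)$ be the least singular value of the map $A(z)=[f_1(z),\ldots,f_s(z)]:\C^s\to\cle$, and put
\[
R(z)=\sum_{i=1}^s\Big(\|(f_i-f_i(z))\hk_z\|^2+\|\hk_z(U)g_i\|^2\Big).
\]
By the convergence of \eqref{eq-kernel}, each $\hk_zf_i\oplus\hk_z(U)g_i$ lies in $\clm$. It follows that
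\[
\tr\big(A(z)^*F_{\clm}(z)A(z)\big)\le R(z).
\]
If $\delta(z)>0$, then $A(z)$ has range $\clm(z)$, and $A(z)A(z)^*\ge\delta(z)^2P_{\clm(z)}$. This proves our basic estimate.

\begin{Lemma}\label{lem-basic}
At every point where $\delta(z)>0$, the operator $F_{\clm}(z)-(I-P_{\clm(z)})$ is positive, and
\[
0\le\tr F_{\clm}(z)-(N-s)\le\frac{R(z)}{\delta(z)^2}.
\]
\end{Lemma}

\section{Averages of kernel functions and integrality}\label{sec-int}

We first compute the average of $R$ over $rS$.

\begin{Lemma}\label{lem-average}
For $f=\sum f_{\bj}\in H(w)$ and $0<r<1$,
\begin{equation}\label{eq-average}
\int_S\|(f-f(r\zeta))\hk_{r\zeta}\|^2d\sigma(\zeta)=\sum_{\bj}\big(b_{\bj}(r)-r^{2|\bj|}\big)\|f_{\bj}\|_2^2.
\end{equation}
Here $b_{\bj}(r)=\sum_{\bl}\pi_r(\bl)\,c_{\bj,\bl}$, and $c_{\bj,\bl}$ is a convex combination of the numbers $w_{\bl'}/w_{\bl}$, $\bl'\in\bj*\bl$. Moreover, $b_{\bj}(r)\to1$ as $r\uparrow1$, for each $\bj$.
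\end{Lemma}

\begin{proof}
Since $\langle f\hk_z,\hk_z\rangle=f(z)$, we have
\[
\|(f-f(z))\hk_z\|^2=\|f\hk_z\|^2-|f(z)|^2.
\]
The average of the last term over $rS$ is $\sum r^{2|\bj|}\|f_{\bj}\|_2^2$. The quadratic form $f\mapsto\int\|f\hk_{r\zeta}\|^2d\sigma$ is bounded and $G$-invariant. By Schur's lemma it equals $\sum b_{\bj}(r)\|f_{\bj}\|_2^2$ for some numbers $b_{\bj}(r)$.

To find them, fix $f\in\clp_{\bj}$ with $\|f\|_2=1$. By \eqref{eq-kernel} and orthonormality in the variable $\zeta$,
\[
\int_S\|fk_{r\zeta}\|^2d\sigma(\zeta)=\sum_{\bl}\frac{r^{2|\bl|}}{w_{\bl}^2}\sum_i\|fu_{\bl,i}\|^2.
\]
Now \eqref{eq-dj} gives $\sum_i\|fu_{\bl,i}\|_2^2=d_{\bl}$. Hence $\sum_i\|fu_{\bl,i}\|^2$ is $d_{\bl}$ times a convex combination of the $w_{\bl'}$, $\bl'\in\bj*\bl$. Division by $\kappa(r^2)$ yields the formula for $b_{\bj}(r)$.

For fixed $\bj$, \eqref{eq-ratio} shows that $c_{\bj,\bl}$ is bounded and tends to $1$ as $l_q\to\infty$. The last assertion now follows from (W2).
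\end{proof}

The same computation gives $\int|\hk_{r\zeta}(x)|^2d\sigma(\zeta)=\sum_{\bl}\pi_r(\bl)/w_{\bl}$ for every $x\in S$. So, by the spectral theorem,
\begin{equation}\label{eq-normal}
\int_S\|\hk_{r\zeta}(U)g\|^2d\sigma(\zeta)=\|g\|^2\sum_{\bl}\frac{\pi_r(\bl)}{w_{\bl}}\qquad(g\in\clk).
\end{equation}

We say that $w$ is \textit{submultiplicative} if
\[
w_{\bl'}\le Cw_{\bj}w_{\bl}\qquad(\bl'\in\bj*\bl).
\]
Assume this. Then $b_{\bj}(r)\le Cw_{\bj}$. Letting $r\uparrow1$ gives $w_{\bj}\ge1/C$, so $H(w)\subseteq H^2$. The terms on the right of \eqref{eq-average} are non-negative, are dominated by $Cw_{\bj}\|f_{\bj}\|_2^2$, and tend to zero. Hence \eqref{eq-average} tends to zero for \textit{every} $f\in H(w)$.

Assume also that $\clk=0$, or that $w_{\bl}\to\infty$ as $|\bl|\to\infty$. In the latter case \eqref{eq-normal} tends to zero by (W2). In both cases
\[
\int_SR(r\zeta)\,d\sigma(\zeta)\to0.
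\]

It remains to control $\delta$. Some $s\times s$ minor $\Delta$ of $A$ is not identically zero. A non-zero homogeneous part of $\Delta$ vanishes only on a null subset of the connected real analytic manifold $S$. Thus, for almost every $\zeta$, the slice $\lambda\mapsto\Delta(\lambda\zeta)$ is not identically zero. For almost every $\zeta$ the entries of $A(\lambda\zeta)$ also lie in $H^2$ of the disc, and then the slice of $\Delta$ lies in $H^{2/s}$. So its boundary values are non-zero almost everywhere. By Fubini's theorem, $\delta(r\zeta)$ has a positive limit for almost every $\zeta$.

Lemma \ref{lem-basic} now shows that the bounded functions $\zeta\mapsto\tr F_{\clm}(r\zeta)$ converge in measure to $N-s$. We have arrived at the following result.

\begin{Theorem}\label{thm-integer}
Let $w$ be regular and submultiplicative, and let $\clm$ be as in \eqref{eq-M}. Suppose that $\clk=0$, or that $w_{\bl}\to\infty$. Then $K(\clm)$ exists, and
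\[
K(\clm)=\dim\cle-s(\clm).
\]
\end{Theorem}

For our two families of weights, the hypothesis has a simple form.

\begin{Lemma}\label{lem-sub}
Let $w$ be a regular weight on the ball, or a standard weight on $\Omega$. If $\inf w_{\bj}>0$, then $w$ is submultiplicative.
\end{Lemma}

\begin{proof}
On the ball, \eqref{eq-ratio} gives $w_{j+l}\le Cw_l$ for $j\le l$, and the claim follows.

Let $w$ be standard, so that the exponent in \eqref{eq-standard} is non-negative. Let $\bl'\in\bj*\bl$, and let $v_1\ge\cdots\ge v_{2q}$ be the entries of $\bj$ and $\bl$ taken together. It suffices to prove that
\[
l'_t\le2q\,v_t\qquad(1\le t\le q),
\]
because then $\prod_t(1+l_t')\le(2q)^q\prod_i(1+j_i)(1+l_i)$.

The numbers $v_1,\ldots,v_{t-1}$ consist of $j_1,\ldots,j_x$ and $l_1,\ldots,l_y$, where $x+y=t-1$. Let $\bj^0$ and $\bl^0$ be obtained by replacing all other entries by zero. By (F1), $\clp_{\bj}\clp_{\bl}$ lies in the span of the products of $\clp_{\bj^0}\clp_{\bl^0}$ with homogeneous polynomials of degree
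\[
|\bj|-|\bj^0|+|\bl|-|\bl^0|\le2q\,v_t.
\]
Using (F1) again, we need only show that every signature in $\bj^0*\bl^0$ has $t$-th entry zero.

Fix a $G$-invariant inner product on $\C^n$, and take orthogonal complements in (F2) with respect to the Fischer inner product. We see that the powers $\langle z,u\rangle^p$ with $u$ of rank at most $x$ span exactly the $\clp_{\bm i}$ with $i_{x+1}=0$. By polarization, a product $\langle z,u\rangle^p\langle z,u'\rangle^{p'}$ is a combination of powers $\langle z,u+cu'\rangle^{p+p'}$. If $u$ and $u'$ have ranks at most $x$ and $y$, then $u+cu'$ has rank at most $t-1$. The claim follows.
\end{proof}

\section{Lacunary products and a criterion for integrality}\label{sec-lac}

In this section we show that curvature need not exist once $H(w)$ is not contained in the Hardy space. Lacunary products are a classical source of large zero sets on the disc (see Horowitz \cite{CH}; compare Borichev \cite{AB}). We replace their monomials by Gaussian polynomials.

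\begin{Lemma}\label{lem-factor}
Let $w$ be regular with $\inf w_{\bj}=0$, and let $0<\varepsilon<1$. There exist a homogeneous polynomial $p$ of positive degree and a radius $r\in(1-\varepsilon,1)$ such that $\|p\|<\varepsilon$ and
\[
K_r(\clm)\ge1-\varepsilon
\]
for every submodule $\clm\subseteq H(w)$ whose elements vanish on $\{z\in\Omega:p(z)=1\}$.
\end{Lemma}

\begin{proof}
Let $X_1,X_2,\ldots$ be independent standard complex Gaussians. Choose $B$ so that the event $|\log|X_1||>B$ has probability less than $\varepsilon/8$. Let $L\ge4(B+\pi)$ and $\bj\ne\bm0$; both will be fixed at the end.

By \eqref{eq-dj}, the polynomial $u=d_{\bj}^{-1/2}\sum_iX_iu_{\bj,i}$ is a standard Gaussian at each point of $S$. By Markov's inequality, some realization satisfies $\|u\|_2\le2$ and $|\log|u||\le B$ outside a subset of $S$ of measure at most $\varepsilon/2$. Put
\[
p=e^Lu,\qquad r=e^{-L/|\bj|}.
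\]
For $\zeta$ outside the exceptional set, write $u(\zeta)=e^{-c}$ with $|c|\le B+\pi$, and put $\lambda=re^{c/|\bj|}$. Then $|\lambda|<1$ and $p(\lambda\zeta)=1$. Hence $k_{\lambda\zeta}\perp\clm$.

Let $\gamma=(B+\pi)/L\le1/4$, and let $x=L|\bl|/|\bj|$. Then
\[
|e^{c|\bl|/|\bj|}-1|^2\le\gamma^2x^2e^{x/2}\le C\gamma^2e^x=C\gamma^2r^{-|\bl|}.
\]
Consequently, by \eqref{eq-kernel} and (W3),
\begin{align*}
1-F_{\clm}(r\zeta)&\le\frac{\|k_{\lambda\zeta}-k_{r\zeta}\|^2}{\kappa(r^2)}
=\sum_{\bl}\pi_r(\bl)\,|e^{c|\bl|/|\bj|}-1|^2\\
&\le C\gamma^2\frac{\kappa(r)}{\kappa(r^2)}\le C\gamma^2.
\end{align*}
Fix $L$ so that this bound is less than $\varepsilon/2$. Then $K_r(\clm)\ge1-\varepsilon$. Finally, $\|p\|\le2e^Lw_{\bj}^{1/2}$. So it suffices to take $\bj$ with $w_{\bj}$ small enough, which also forces $|\bj|$ to be large.
\end{proof}

We continue to assume that $\inf w_{\bj}=0$. For $0\ne f\in H(w)$, let $[f]$ be the submodule generated by $f$, and set
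\[
J_r(f)=\int_S\frac{\|(f-f(r\zeta))\hk_{r\zeta}\|^2}{\|f\hk_{r\zeta}\|^2}\,d\sigma(\zeta).
\]
The integrand is the squared distance from $\hk_{r\zeta}$ to the line through $f\hk_{r\zeta}$. Hence it is at most $1$, and $K_r([f])\le J_r(f)$. By bounded convergence, $J_r$ is continuous on $H(w)\setminus\{0\}$. If $f$ is a polynomial, then $J_r(f)\to0$ as $r\uparrow1$. Indeed, the numerator tends to zero in mean by Lemma \ref{lem-average}, and the denominator is at least $|f(r\zeta)|^2$, which has a positive limit almost everywhere.

Start with $h_0=1$ and $\eta_0=1$. Given a polynomial $h_{i-1}$ and a number $\eta_{i-1}>0$, take $p_i$ and $r_i$ from Lemma \ref{lem-factor}, with $\varepsilon<1/i$ so small that $\|h_{i-1}p_i\|<\eta_{i-1}/2$. Put
\[
h_i=h_{i-1}(1-p_i).
\]
Choose $t_i\in(1-1/i,1)$ with $J_{t_i}(h_i)<1/i$. Then choose $0<\eta_i<\eta_{i-1}/2$ so that $J_{t_i}(f)<1/i$ whenever $\|f-h_i\|\le\eta_i$.

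The polynomials $h_i$ converge to some $f\in H(w)$ with $f(0)=1$ and $\|f-h_i\|\le\eta_i$. Also, $f$ vanishes on every set $\{p_i=1\}\cap\Omega$. Thus $K_{r_i}([f])\to1$ and $K_{t_i}([f])\to0$, and we have shown the following.

\begin{Theorem}\label{thm-osc}
If $w$ is regular and $\inf w_{\bj}=0$, then there is a non-zero $f\in H(w)$ such that
\[
\liminf_{r\uparrow1}K_r([f])=0\quad\text{and}\quad\limsup_{r\uparrow1}K_r([f])=1.
\]
\end{Theorem}

Together with Theorem \ref{thm-integer} and Lemma \ref{lem-sub}, this gives the promised criterion.

\begin{Theorem}\label{thm-criterion}
Let $w$ be a regular weight on the ball, or a standard weight on an irreducible bounded symmetric domain. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $H(w)\subseteq H^2$.
\item[\textup{(ii)}] $K(\clm)$ exists for every singly generated submodule $\clm\subseteq H(w)$.
\item[\textup{(iii)}] For every $N$ and every submodule $\clm\subseteq H(w)\otimes\C^N$, the curvature $K(\clm)$ exists and equals $N-s(\clm)$.
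\end{enumerate}
For $H_\nu$, these conditions hold if and only if $\nu\le n/q$.
\end{Theorem}

\section{Random zero sets and fractional curvature}\label{sec-random}

For the rest of the paper, $\Omega=\B$ and $H(w)=H_\nu$. Each automorphism $\varphi$ of the ball induces a unitary on $H_\nu$ that takes $\hk_z$ to a unimodular multiple of $\hk_{\varphi(z)}$. Moreover,
\[
\|F_{\clm}(z)-F_{\clm}(u)\|\le2\big(1-|\langle\hk_z,\hk_u\rangle|^2\big)^{1/2}.
\]
So $F_{\clm}$ is uniformly continuous in the Bergman metric.

In this section $\nu>n$. Then $H_\nu$ is a weighted Bergman space, and there is an automorphism invariant measure $\mu$ on $\B$ with
\begin{equation}\label{eq-mu}
\|f\|^2=\int|\langle f,\hk_z\rangle|^2d\mu(z)\qquad(f\in H_\nu).
\end{equation}
For a locally finite set $\Lambda\subset\B$, let $\clq_\Lambda$ be the closed span of $\{k_x:x\in\Lambda\}$. Its orthogonal complement $\clm_\Lambda$ is the submodule of functions vanishing on $\Lambda$. We abbreviate
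\[
F_\Lambda(z)=F_{\clm_\Lambda}(z)=\|P_{\clq_\Lambda}\hk_z\|^2.
\]

The proof below uses the mass transport principle (see \cite{BS}). It is a random counterpart of the use of von Neumann dimension for Bergman zero sets along orbits of Fuchsian groups, as in Jones \cite{VJ}. We need two facts about a Poisson process $\Lambda$ with $\sigma$-finite intensity $\lambda$ (see \cite[Chapters 4 and 18]{LP}). For measurable $\psi\ge0$ and bounded measurable $X$, they are the Mecke equation and the Poincar\'e inequality:
\begin{gather*}
\E\sum_{x\in\Lambda}\psi(x,\Lambda)=\int\E\,\psi(x,\Lambda\cup\{x\})\,d\lambda(x),\\
\operatorname{Var}X(\Lambda)\le\int\E\big(X(\Lambda\cup\{x\})-X(\Lambda)\big)^2d\lambda(x).
\end{gather*}

\begin{Theorem}\label{thm-poisson}
Let $\nu>n$ and $0<t<1$, and let $\Lambda_t$ be a Poisson process on $\B$ with intensity $t\mu$. Then, almost surely, $K(\clm_{\Lambda_t})$ exists and equals $t$.
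\end{Theorem}

\begin{proof}
By invariance, $v(t)=\E F_{\Lambda_t}(z)$ does not depend on $z$. Any two points of the ball are interchanged by an automorphism. Hence every invariant function of two points is symmetric. We first show that $v(t)=t$.

\textit{The upper bound.} For $x\in\Lambda$, let $1/\epsilon_x$ be the number of points of $\Lambda$ within Bergman distance $1$ of $x$. The sum of the $\epsilon_x$ over any ball of radius $1/2$ is at most $1$. By the sub-mean value inequality and \eqref{eq-mu}, the positive operator
\[
Y=\sum_{x\in\Lambda}\epsilon_x\langle\cdot,\hk_x\rangle\hk_x
\]
is bounded. Its range is dense in $\clq_\Lambda$. For $\eta>0$ put
\[
\psi(x,z,\Lambda)=\epsilon_x\big|\langle(Y+\eta)^{-1/2}\hk_x,\hk_z\rangle\big|^2.
\]
Since $\epsilon_x\langle\cdot,\hk_x\rangle\hk_x\le Y+\eta$, we have
\[
\int\psi(x,z,\Lambda)\,d\mu(z)=\epsilon_x\|(Y+\eta)^{-1/2}\hk_x\|^2\le1.
\]
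On the other hand, $\sum_{x\in\Lambda}\psi(x,z,\Lambda)=\langle Y(Y+\eta)^{-1}\hk_z,\hk_z\rangle$, which increases to $F_\Lambda(z)$ as $\eta\downarrow0$. The function $\E\,\psi(x,z,\Lambda_t\cup\{x\})$ is invariant, and hence symmetric in $x$ and $z$. So the Mecke equation gives $\E\sum_x\psi(x,z,\Lambda_t)\le t$. Therefore $v(t)\le t$.

\textit{Adding one point.} As $v(t)<1$, the event $\clm_{\Lambda_t}\ne0$ has positive probability. It is unaffected by changing finitely many points, since we may multiply by a polynomial that vanishes at the new ones. By Kolmogorov's zero-one law it has probability one. The common zero set of a non-zero submodule is $\mu$-null. By Fubini's theorem and invariance, for each fixed $x$ we therefore have $k_x\notin\clq_{\Lambda_t}$ almost surely.

Let $e_{x,t}$ be a unit vector in $\clq_{\Lambda_t\cup\{x\}}\ominus\clq_{\Lambda_t}$. Then
\[
F_{\Lambda_t\cup\{x\}}(z)-F_{\Lambda_t}(z)=|\langle e_{x,t},\hk_z\rangle|^2.
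\]
The integral of this in $z$ is $1$, by \eqref{eq-mu}. By symmetry,
\begin{equation}\label{eq-transport}
\int\E|\langle e_{x,t},\hk_z\rangle|^2d\mu(x)=1\qquad(z\in\B,\ 0<t<1).
\end{equation}

\textit{The lower bound.} Take a Poisson process on $\B\times(0,1)$ with intensity $d\mu\,d\tau$. Realize $\Lambda_t$ as the set of first coordinates of its points $(x,\tau)$ with $\tau<t$. The labels $\tau$ are almost surely distinct. So the vectors $e_{x,\tau}$ attached to these points are orthonormal, and they lie in $\clq_{\Lambda_t}$. Bessel's inequality, the Mecke equation and \eqref{eq-transport} give
\[
v(t)\ge\int_0^t\!\!\int\E|\langle e_{x,\tau},\hk_z\rangle|^2d\mu(x)\,d\tau=t.
\]

\textit{Concentration.} The variable $X_r=K_r(\clm_{\Lambda_t})$ has mean $t$. For any unit vector $e\in H_\nu$, \eqref{eq-standard} gives
\[
\int_S|\langle e,\hk_{r\zeta}\rangle|^2d\sigma(\zeta)\le(1-r^2)^\nu\sup_j\frac{r^{2j}}{w_j}\le C(1-r)^n.
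\]
Thus adding a point $x$ increases $X_r$ by at most $C(1-r)^n$. By \eqref{eq-transport}, the expected increase has $\mu$-integral $1$. The Poincar\'e inequality yields
\[
\operatorname{Var}X_r\le C(1-r)^n.
\]
These variances are summable along $r_i=1-i^{-2}$, so $X_{r_i}\to t$ almost surely. The Bergman distance from $r_i\zeta$ to $r_{i+1}\zeta$ tends to zero. Uniform continuity now gives $X_r\to t$.
\end{proof}

\section{Hypercontractions and characteristic functions}\label{sec-hyper}

Let $T$ be an $m$-hypercontraction of finite rank on $\clh$, and let $\cle$ be the range of $D$. We use the model theorem of M\"uller and Vasilescu \cite{MV}, together with the subnormality of spherical isometries \cite{AA}. They provide a commuting normal tuple $U$ on a space $\clk$, with spectrum in the sphere, and an isometry
\[
V:\clh\to(H_m\otimes\cle)\oplus\clk
\]
such that $VT_i^*=(M_{z_i}\oplus U_i)^*V$. The first component of $Vh$ is $D(I-ZT^*)^{-m}h$, and one may take $\clk=0$ when $T$ is pure. The subspace $\clm=(V\clh)^\perp$ is as in \eqref{eq-M}. Since $V^*(k_z\eta\oplus0)=(I-TZ^*)^{-m}D\eta$, we have
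\[
F_T=F_{\clm}.
\]

Conversely, let $\clm$ be as in \eqref{eq-M} with $H(w)=H_m$, and let $P$ be the projection onto $\clm^\perp$. The compression $T$ of $M_z\oplus U$ to $\clm^\perp$ is an $m$-hypercontraction, and it is pure if $\clk=0$. Its operator $D^2$ is the compression of the projection onto the constants $\cle\oplus0$. Also, $(I-TZ^*)^{-m}P(\eta\oplus0)=P(k_z\eta\oplus0)$. Hence $\tr F_T=\tr F_{\clm}$.

\begin{Theorem}\label{thm-main}
Let $m,n\ge1$, and consider $m$-hypercontractive $n$-tuples $T$ of finite rank.
\begin{enumerate}
\item[\textup{(i)}] If $m<n$, then $K(T)$ exists, is an integer, and is given by \eqref{eq-samuel}.
\item[\textup{(ii)}] If $m=n$, then $K(T)$ exists. For pure $T$ it is an integer and is given by \eqref{eq-samuel}. Every number in $(0,1)$ is the curvature of a non-pure tuple of rank one.
\item[\textup{(iii)}] If $m>n$, then there is a pure tuple of rank one for which $K(T)$ does not exist. For each $N\ge1$, every number in $[0,N]$ is the curvature of a pure tuple of rank $N$.
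\end{enumerate}
\end{Theorem}

\begin{proof}
The weight of $H_m$ satisfies $w_j\asymp(1+j)^{n-m}$. In case (i), and in the pure case of (ii), Theorem \ref{thm-integer} and Lemma \ref{lem-sub} give $K(T)=\dim\cle-s(\clm)$.

To obtain \eqref{eq-samuel} we use Hilbert polynomials, as Fang \cite{XF} did for $m=1$. The operators $U^{*\bm k}$, $|\bm k|=t$, have no common kernel. So $V$ maps $\bigcap_{|\bm k|=t}\ker T^{*\bm k}$ onto the space of $\cle$-valued polynomials of degree less than $t$ that are orthogonal to the first components of $\clm$. Let $(\mathcal O,\mathfrak m)$ be the local ring of analytic germs at $0$. Let $W$ be the quotient of $\mathcal O\otimes\cle$ by the submodule generated by these first components. The space just described has the same dimension as $W/\mathfrak m^tW$. Since $W$ has rank $\dim\cle-s(\clm)$, this dimension is
\[
(\dim\cle-s(\clm))\frac{t^n}{n!}+O(t^{n-1}).
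\]
This proves \eqref{eq-samuel}.

Next let $m=n$, and let $T$ be arbitrary. Regard $\clm$ as an invariant subspace of the normal tuple $X=M_\zeta\oplus U$ on $(L^2(\sigma)\otimes\cle)\oplus\clk$. The vectors $p(X)^*u$, with $p$ a polynomial and $u\in\clm$, span a reducing subspace. Let $Q$ be the projection onto it. For $\eta\in\cle$, identified with $\eta\oplus0$, we have
\begin{equation}\label{eq-split}
\langle F_T(z)\eta,\eta\rangle=\|\hk_z(X)(I-Q)\eta\|^2+\dist(\hk_z(X)Q\eta,\clm)^2.
\end{equation}
By \eqref{eq-normal}, the average of $\|\hk_z(X)v\|^2$ over $rS$ is $\|v\|^2$ for every vector $v$. For $v=p(X)^*u$ with $u\in\clm$,
\[
\dist(\hk_z(X)v,\clm)\le\|\hk_z(X)(p(X)-p(z))^*u\|.
\]
The Poisson-Szeg\H{o} kernel $|\hk_{r\zeta}(x)|^2$ is an approximate identity on the sphere. So, by the spectral theorem, the square of the right side has average tending to zero. By density, the average of the last term of \eqref{eq-split} tends to zero as well. Therefore
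\[
K(T)=\sum_\eta\|(I-Q)\eta\|^2,
\]
where $\eta$ runs over an orthonormal basis of $\cle$.

For $c>0$, take $\clm=\{f\oplus cf:f\in H^2\}\subset H^2\oplus L^2(\sigma)$. Then $F_{\clm}\equiv c^2/(1+c^2)$. The corresponding tuple has rank one, and it is not pure, since its curvature is not an integer. This completes (ii).

Finally, let $m>n$. A proper submodule of $H_m$ does not contain $1$, so it gives a pure tuple of rank one. Theorem \ref{thm-osc} supplies such a tuple without curvature. Theorem \ref{thm-poisson} supplies every value in $(0,1)$. The submodules $\{f:f(0)=0\}$ and $\{0\}$ give the values $0$ and $1$. Since rank and curvature are additive over direct sums, (iii) follows.
\end{proof}

In particular, curvature is a similarity invariant among the tuples for which Theorem \ref{thm-main} gives \eqref{eq-samuel}.

We finish by improving convergence in mean to convergence almost everywhere. \textit{Admissible} limits at $\zeta$ are taken within the regions
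\[
\Gamma_\beta(\zeta)=\{z:|1-\langle z,\zeta\rangle|<\beta(1-|z|^2)\}.
\]
By Kor\'anyi's theorem \cite[Chapter 5]{WR}, functions in $H^2$ and Poisson-Szeg\H{o} integrals of integrable functions converge admissibly to their boundary functions almost everywhere.

Let $0<\nu\le n$, and let $\clm$ be as in \eqref{eq-M}, with $\clk=0$ if $\nu=n$. We keep the notation of Lemma \ref{lem-basic}. By Kor\'anyi's theorem and Section \ref{sec-int}, the matrix $A(z)$ has an injective admissible limit at almost every $\zeta$. At such points $\delta(z)$ has a positive limit, and $P_{\clm(z)}$ converges. We claim that
\[
\Theta(z)=\tr F_{\clm}(z)-(N-s)
\]
tends to zero admissibly almost everywhere.

If $\nu=n$, then $\|(f_i-f_i(z))\hk_z\|^2$ is the Poisson-Szeg\H{o} integral of $\|f_i\|_{\cle}^2$ minus $\|f_i(z)\|_{\cle}^2$. The claim then follows from Kor\'anyi's theorem and Lemma \ref{lem-basic}.

Let $\nu<n$. Here $\pi_r(l)=(1-r^2)^\nu(\nu)_l\,r^{2l}/l!$, and a beta integral gives
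\[
\int_0^1\pi_r(l)\frac{2r\,dr}{1-r^2}=\frac1{l+\nu}.
\]
The weight $w_l\asymp(1+l)^{n-\nu}$ is increasing, and
\[
\int_0^1\big(b_j(r)-r^{2j}\big)\frac{2r\,dr}{1-r^2}
=\sum_{l\ge0}\frac1{l+\nu}\Big(\frac{w_{j+l}}{w_l}-1\Big)+\sum_{i=1}^j\frac1i\le Cw_j.
\]
Indeed, the terms with $l\le j$ contribute at most $Cw_j\sum_l1/((l+\nu)w_l)$, and this series converges. Each term with $l>j$ is at most $Cj/l^2$, by \eqref{eq-ratio}. The same convergent series bounds the corresponding integral of \eqref{eq-normal}. Thus, with $dv$ denoting volume,
\[
\int_{\B}\frac{R(z)}{1-|z|^2}\,dv(z)<\infty.
\]
We have $\sigma\{\zeta:z\in\Gamma_\beta(\zeta)\}=O((1-|z|^2)^n)$. By Fubini's theorem, for almost every $\zeta$, the function $R$ is integrable over every $\Gamma_\beta(\zeta)$ with respect to the invariant measure $(1-|z|^2)^{-n-1}dv$. By Lemma \ref{lem-basic}, so is $\Theta$ near the vertex $\zeta$.

Suppose that $\Theta\ge\varepsilon>0$ along a sequence tending to $\zeta$ in $\Gamma_\beta(\zeta)$. By uniform continuity, $\Theta\ge\varepsilon/2$ on infinitely many disjoint Bergman balls of a fixed radius. These balls tend to $\zeta$ within some larger region $\Gamma_{\beta'}(\zeta)$, which contradicts integrability. The claim is proved, and Lemma \ref{lem-basic} gives the following theorem.

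\begin{Theorem}\label{thm-boundary}
Let $0<\nu\le n$, and let $\clm\subseteq(H_\nu\otimes\cle)\oplus\clk$ be as in \eqref{eq-M}, with $\clk=0$ if $\nu=n$. At almost every point of the sphere, $F_{\clm}$ has an admissible limit, and this limit is an orthogonal projection of rank $\dim\cle-s(\clm)$.
\end{Theorem}

Bhattacharjee, Das and Sarkar \cite[Section 3]{BDS} attach to a pure $m$-hypercontraction $T$ a characteristic function $\Phi_T$. On the diagonal, their kernel identity reads
\[
(1-|z|^2)^{m-1}\Phi_T(z)\Phi_T(z)^*=I-F_T(z)\qquad(z\in\B).
\]
So Theorems \ref{thm-boundary} and \ref{thm-main} determine exactly how far the boundary theorem of \cite{GRS} extends along the scale.

\begin{Corollary}
Let $T$ be a pure $m$-hypercontractive $n$-tuple of rank $N$. If $m\le n$, then
\[
(1-|z|^2)^{m-1}\Phi_T(z)\Phi_T(z)^*
\]
converges admissibly, at almost every point of the sphere, to a projection of rank $N-K(T)$. For every $m>n$, there is a pure tuple of rank one for which the radial limit fails to exist on a set of positive measure.
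\end{Corollary}

\begin{thebibliography}{99}

\bibitem{JA} J. Agler, \emph{Hypercontractions and subnormality}, J. Operator Theory 13 (1985), 203--217.

\bibitem{ARS1} A. Aleman, S. Richter and C. Sundberg, \emph{The majorization function and the index of invariant subspaces in the Bergman spaces}, J. Anal. Math. 86 (2002), 139--182.

\bibitem{ARS2} A. Aleman, S. Richter and C. Sundberg, \emph{Analytic contractions, nontangential limits, and the index of invariant subspaces}, Trans. Amer. Math. Soc. 359 (2007), 3369--3407.

\bibitem{WA} W. Arveson, \emph{The curvature invariant of a Hilbert module over $\C[z_1,\ldots,z_d]$}, J. Reine Angew. Math. 522 (2000), 173--236.

\bibitem{AA} A. Athavale, \emph{On the intertwining of joint isometries}, J. Operator Theory 23 (1990), 339--350.

\bibitem{BS} I. Benjamini and O. Schramm, \emph{Percolation in the hyperbolic plane}, J. Amer. Math. Soc. 14 (2001), 487--507.

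\bibitem{BDS} M. Bhattacharjee, B. K. Das and J. Sarkar, \emph{Hypercontractions and factorizations of multipliers in one and several variables}, arXiv preprint, 2018.

\bibitem{BJ} T. Bhattacharyya and A. Jindal, \emph{Complete Nevanlinna-Pick kernels and the curvature invariant}, arXiv preprint.

\bibitem{AB} A. Borichev, \emph{Invariant subspaces of given index in Banach spaces of analytic functions}, J. Reine Angew. Math. 505 (1998), 23--44.

\bibitem{XF} X. Fang, \emph{Hilbert polynomials and Arveson's curvature invariant}, J. Funct. Anal. 198 (2003), 445--464.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. 88 (1990), 64--89.

\bibitem{GlRS} J. Gleason, S. Richter and C. Sundberg, \emph{On the index of invariant subspaces in spaces of analytic functions of several complex variables}, J. Reine Angew. Math. 587 (2005), 49--76.

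\bibitem{GRS} D. Greene, S. Richter and C. Sundberg, \emph{The structure of inner multipliers on spaces with complete Nevanlinna Pick kernels}, J. Funct. Anal. 194 (2002), 311--331.

\bibitem{KG} K. Guo, \emph{Defect operators, defect functions and defect indices for analytic submodules}, J. Funct. Anal. 213 (2004), 380--411.

\bibitem{CH} C. Horowitz, \emph{Zeros of functions in the Bergman spaces}, Duke Math. J. 41 (1974), 693--710.

\bibitem{VJ} V. F. R. Jones, \emph{Bergman space zero sets, modular forms, von Neumann dimension and ordered groups}, Enseign. Math. 69 (2023), 5--36.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{OL} O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, lecture notes, University of California, Irvine, 1977.

\bibitem{MV} V. M\"uller and F.-H. Vasilescu, \emph{Standard models for some commuting multioperators}, Proc. Amer. Math. Soc. 117 (1993), 979--989.

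\bibitem{WR} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{NF} B. Sz.-Nagy and C. Foias, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.

\bibitem{HU1} H. Upmeier, \emph{Toeplitz operators on bounded symmetric domains}, Trans. Amer. Math. Soc. 280 (1983), 221--237.

\bibitem{HU2} H. Upmeier, \emph{$K$-invariant Hilbert modules and singular vector bundles on bounded symmetric domains}, J. Reine Angew. Math. 799 (2023).

\bibitem{WZZ} P. Wang, R. Zhang and Z. Zhu, \emph{Arveson's Gauss-Bonnet-Chern formula for Hilbert modules in the multiplier-algebra framework}, arXiv:2606.04398.

\end{thebibliography}

\end{document}
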